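# Shears make robustness hard: efficient affine equivariant estimators cannot have a dimension-free breakdown value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affine equivariant estimators with breakdown value near 1/2 have been known since the early 1980s, but none is known to be computable in time polynomial in the dimension k. We show that, under standard complexity assumptions, none can be. We require only that the bias be at most exponential in a polynomial of the input length; without a quantitative requirement the question is degenerate. With O(k) observations, no polynomial-time equivariant estimator of location, scatter or regression withstands any constant fraction of outliers unless NP = RP. Under the randomized Exponential Time Hypothesis, none withstands a fraction $k^{-o(1)}$ at any polynomial sample size. The proof turns Rousseeuw's shear argument into a computational reduction.

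## 1. The problem and the result

### Previous work

Classical affine equivariant M-estimators in $\mathbb R^k$ have breakdown value of order $1/k$ [15]. The Stahel–Donoho, minimum volume ellipsoid (MVE), minimum covariance determinant (MCD) and least median of squares (LMS) estimators approach $1/2$ [18], but their known algorithms are exponential in $k$. Whether equivariance, high breakdown and efficient computation can be combined is a long-standing question. Zhu, Jiao and Steinhardt [19], for example, record that no efficiently computable affine equivariant estimator with maximal breakdown value has been found.

The strongest negative results I know are the following.

- **Particular estimators.** Bernholt and Fischer [3] proved that the MCD is NP-hard. Bernholt [2] proved hardness for LMS, least trimmed squares, MVE, Stahel–Donoho and others. This does not exclude a different estimator with the same robustness.
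- **Subspace recovery.** Khachiyan [12] proved NP-hardness of finding a hyperplane that contains many data points. Hardt and Moitra [11] proved a sharp threshold for general subspaces under the Small Set Expansion hypothesis. A robust estimator, however, need not return a subspace. It need only stay bounded, and only when the clean data are in general position.
- **Sparse vectors and decoding.** Bhattiprolu, Guruswami, Lee and Ren [4] proved that the sparsest vector in a real subspace is hard to approximate. Their factors range from any constant (if NP ⊄ BPP) to $n^{c/\log\log n}$ (if NP has no randomized subexponential algorithms), with no uniqueness or general position promise. Kudria and Luo [13] recently proved hardness of unique decoding for lattices and for codes over fixed finite fields.

Chen and Cherapanamjeri [5] give statistical, rather than computational, barriers to affine equivariance.

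### Definitions

A *sample* is a list $X$ of $n$ points of $\mathbb Q^k$ in general position, meaning that no $k+1$ lie on an affine hyperplane. Its bit length is $\langle X\rangle$. Throughout, $n=n(k)\ge 2k$ is polynomially bounded and computable in time $\mathrm{poly}(k)$. We write $\log=\log_2$ and $[K]=\{1,\dots,K\}$.

For $c\in\mathbb Q^k$ define the *shear*
$$g_c(x)=(x_1+c_1+c_2x_2+\dots+c_kx_k,\ x_2,\dots,x_k).$$
An estimator $T$ is *shear equivariant* if it satisfies the relevant condition below.

- **Location:** $T(Y)\in\mathbb R^k$ and $T(g_cY)=g_c(T(Y))$.
- **Scatter:** $T(Y)$ is positive definite and $T(g_cY)=G\,T(Y)\,G^{\top}$, where $G$ is the linear part of $g_c$.
- **Regression** of $x_1$ on $(1,x_2,\dots,x_k)$: $T(Y)\in\mathbb R^k$ and $T(g_cY)=T(Y)+c$.

The first two conditions are much weaker than affine equivariance. The third is ordinary regression equivariance.

Let $|T|$ be the Euclidean norm for location and regression, and $\max(\|T\|,\|T^{-1}\|)$ for scatter. Call $T$ *efficient* if $T(Y)$ can be computed to within $2^{-b}$ in time $\mathrm{poly}(\langle Y\rangle,b)$.

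**Definition.** $T$ *withstands* $\varepsilon=\varepsilon(k)$, with bias polynomial $p$, if for all large $k$
$$|T(Y)|\le 2^{p(\langle X\rangle)}$$
whenever $X$ and $Y$ are samples of size $n(k)$ that differ in at most $\varepsilon n$ points.

This is the usual replacement notion of not breaking down, with "bounded in terms of $X$" made quantitative. Section 2 shows that the bound is easily met and cannot simply be dropped.

### What is new

The randomized Exponential Time Hypothesis (rETH) states that, for some $\lambda>0$, no bounded-error algorithm decides 3SAT on $N$ variables in time $O(2^{\lambda N})$.

**Theorem 1.** *Let $T$ be any efficient shear equivariant estimator of location, scatter or regression.*

**(a)** *Suppose $T$ withstands a constant $\varepsilon>0$. If $n(k)=O(k)$, then NP = RP. For arbitrary polynomial $n(k)$, 3SAT has a randomized $N^{O(\log\log N)}$-time algorithm.*

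**(b)** *If $T$ withstands $2^{-(\log k)^a}$ for some $0<a<1$, then NP has randomized quasipolynomial-time algorithms.*

**(c)** *Under rETH, for every polynomial $p$ there is $c>0$ such that $T$ does not withstand $k^{-c}$ with bias polynomial $p$. In particular, $T$ withstands no $\varepsilon(k)=k^{-o(1)}$.*

Unlike [2, 3], the theorem covers all equivariant estimators. It excludes every positive constant breakdown value, not only the maximal one. Since order $1/k$ is efficiently attainable (Proposition 2), polynomial decay in the dimension is both achievable and, under rETH, necessary.

### The idea

Rousseeuw [17] bounds the breakdown value of affine equivariant location estimators by writing a data set as a very large shear of a lightly contaminated sample. An estimator that does not break down is bounded on the contaminated sample. By equivariance, its value on the original data lies in the sheared image of a fixed ball, which is a thin sliver. He derives a contradiction from this.

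We use a shear whose coefficients are unknown to us and encode a satisfying assignment. We can nevertheless write down the sheared data, and the estimate then reveals a linear equation for the coefficients (Section 3). Sections 4 and 5 build the required instances.

## 2. What is attainable

The following is the familiar elemental-subset construction (cf. [18]).

**Proposition 2.** *For each of the three problems there is an affine (respectively, regression) equivariant estimator that withstands $\lfloor (n-k-1)/2\rfloor/n$ and runs in time $2^n\mathrm{poly}(\langle Y\rangle)$. There is also an efficient one that withstands $1/(3k+3)$.*

*Proof.* Let $n\ge 2m+k+1$. Let $\mathcal J$ be an ordered family of $(k+1)$-subsets of $[n]$ such that every $m$-subset of $[n]$ is disjoint from some member.

For $J\in\mathcal J$, let $\mu_J$ and $C_J$ be the mean and covariance of the points indexed by $J$. Let $\lambda_J$ be the least number such that the ellipsoid $(x-\mu_J)^\top C_J^{-1}(x-\mu_J)\le\lambda_J$ contains $n-m$ sample points. Output $(\mu_J,\lambda_JC_J)$ for the first $J$ whose ellipsoid has minimum volume. This is affine equivariant.

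Suppose $Y$ differs from $X$ in at most $m$ points. Some $J$ is uncontaminated, so the minimum volume is at most $2^{\mathrm{poly}\langle X\rangle}$. The chosen ellipsoid contains $n-2m\ge k+1$ points of $X$, and hence a ball of radius $2^{-\mathrm{poly}\langle X\rangle}$. So its semiaxes, their inverses and its centre are all bounded by $2^{\mathrm{poly}\langle X\rangle}$.

For regression, fit each $J$ by least squares and keep the first fit that minimizes the $(n-m)$-th smallest absolute residual. As above, this fit has residuals at most $2^{\mathrm{poly}\langle X\rangle}$ at $k+1$ points of $X$. Their design matrix has rank $k$, which bounds the coefficients.

For the first claim, take all $(k+1)$-subsets. For the second, take $\lfloor n/(k+1)\rfloor$ disjoint subsets and $m=\lfloor n/(k+1)\rfloor-1\ge\lfloor n/(3k+3)\rfloor$. ∎

**Why the bias bound is needed.** Let $\sigma(Y)$ be the bit length of the reduced row echelon form of the matrix with columns $(1,y_i)$. It is affine invariant and at most $\mathrm{poly}\langle Y\rangle$. Use the exhaustive location estimator above if $\sigma(Y)\ge2^n$, and the sample mean otherwise. This estimator is efficient and affine equivariant.

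A sample is determined by its echelon form and $k+1$ of its points. So only finitely many contaminations of a given $X$ use the mean, and the estimator formally has breakdown value near $1/2$ for $n\gg k$. Yet it equals the mean on all inputs of feasible length. The bias bound excludes this artefact.

## 3. The shear reduction

We use the following observation twice.

**Lemma 3.** *Let $\dim V\le a\le r$. Take $r$ independent random linear forms on $V$, each vanishing on any fixed $j$-dimensional subspace with probability at most $\rho\le1$. Their common kernel has dimension at least $j$ with probability at most $2^r\rho^{\,r-a}$.*

*Proof.* Reveal the forms one at a time. The kernel shrinks at most $a$ times. So on this event at least $r-a$ forms vanish on the current kernel while it has dimension at least $j$. Take a union bound over their positions. ∎

An *$(\alpha,\beta)$-instance of length $\kappa$* consists of a subspace $W\subseteq\mathbb Q^\kappa$, given by integer equations, and a sampler of integer linear forms $\varphi$ on $\mathbb Q^\kappa$. The promise is that there is a hidden vector $\Lambda^*\in W\cap\{0,1\}^\kappa$ with first coordinate 1 such that
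$$\Pr[\varphi(\Lambda^*)\ne0]\le\alpha,\qquad \Pr[\varphi(\Lambda)=0]\le\beta\quad\text{for each }\Lambda\in W\setminus\mathbb Q\Lambda^*.$$

**Proposition 4.** *Let $T$ be efficient and shear equivariant, and let it withstand $\varepsilon=\varepsilon(k)\ge k^{-1/2}$. Let $k\ge2\kappa$ be large, and put*
$$\alpha=\varepsilon/12,\qquad\beta=\big(k/(16n)\big)^2.$$
*From an $(\alpha,\beta)$-instance of length $\kappa$ one can compute at most two vectors that include $\Lambda^*$ with probability at least $1/2$. The time is polynomial in $k$, the description length of $W$ and the sampling time.*

*Proof.* In each round we find an integer equation that holds at $\Lambda^*$ but not on all of $W$, and add it to the equations of $W$. This preserves the promise.

Let $s=\dim W$, and let $b_0,\dots,b_{s-1}$ be the reduced echelon basis of $W$. The first pivot is the first coordinate, so
$$\Lambda^*=b_0+\theta_1b_1+\dots+\theta_{s-1}b_{s-1},$$
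where $\bar\theta=(1,\theta_1,\dots,\theta_{s-1})\in\{0,1\}^s$ lists the pivot coordinates of $\Lambda^*$. If $s\le2$, output the candidates and stop.

Otherwise put $\theta_j=0$ for $s\le j\le k$, and $\theta=(\theta_1,\dots,\theta_k)$. The space $W_0=\mathrm{span}(b_1,\dots,b_{s-1})$ meets $\mathbb Q\Lambda^*$ only in 0.

**Step 1: the data.** By rejection sampling, draw $\varphi_1,\dots,\varphi_n$ independently, conditioned on $\varphi_i(b_1)\neq0$. Since $\beta\le1/2$, the conditioning at most doubles $\alpha$ and $\beta$. Rescale each form so that $\varphi_i(b_1)=1$.

Put $x_{ij}=\varphi_i(b_j)$ for $2\le j<s$. Draw $\nu_i$ and $x_{ij}$ for $s\le j\le k$ independently and uniformly from $[4^n]$. Define
$$X=\big((\nu_i,x_{i2},\dots,x_{ik})\big)_{i\le n},\qquad Y=\big((\nu_i+\gamma\varphi_i(b_0),x_{i2},\dots,x_{ik})\big)_{i\le n}.$$

The integer $\gamma$ is fixed after the $\varphi_i$ are drawn and before the uniform variables are drawn. At that point we can compute an integer $\Gamma\ge1$ of polynomial bit length with $\Gamma\ge2^{p(\langle X\rangle)}$ for every outcome. This is possible because $X$ does not depend on $\gamma$. Set
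$$Q_0=2^{s^2}(4s)^s,\qquad\gamma=16s\Gamma^2Q_0.$$

**Step 2: general position.** Apply Lemma 3 to $W_0$ with $j=1$, using $\dim W_0\le(k+1)/2$. The probability that some $k+1$ of the $\varphi_i$ have a nonzero common zero in $W_0$ is at most
$$\binom n{k+1}2^{k+1}(2\beta)^{(k+1)/2}\le\Big(\frac{2en}{k}\sqrt{2\beta}\Big)^{k+1}\le2^{-k-1}.$$
Outside this event, the $s-1$ columns $1,x_{\cdot2},\dots,x_{\cdot,s-1}$ are independent on every set of $k+1$ rows.

For both $X$ and $Y$, the determinant that tests affine independence of $k+1$ points is then a nonzero polynomial of degree at most $k$ in the uniform variables. By the Schwartz–Zippel lemma, both lists are in general position except with probability $2\cdot2^nk/4^n$.

**Step 3: the shear.** Let $g=g_{\gamma\theta}$. The $i$-th point of $gY$ has first coordinate
$$\nu_i+\gamma\Big(\varphi_i(b_0)+\theta_1+\sum_{j=2}^{s-1}\theta_j\varphi_i(b_j)\Big)=\nu_i+\gamma\varphi_i(\Lambda^*).$$
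So $gY$ differs from $X$ only where $\varphi_i(\Lambda^*)\ne0$.

The number of such $i$ is binomial with mean at most $\varepsilon n/6$. By the Chernoff bound, it exceeds $\varepsilon n$ with probability at most $2^{-\varepsilon n}\le2^{-\sqrt k}$. Outside the failure events, therefore,
$$|T(gY)|\le\Gamma.$$

We cannot form $gY$, but we can evaluate $T$ on $Y$. Define $\tau\in\mathbb R^s$ as follows.

- *Location.* With $\mu=T(Y)$, put $\tau=(\mu_1/\gamma,1,\mu_2,\dots,\mu_{s-1})$. Equivariance gives $T(gY)_1=\gamma\,\tau\cdot\bar\theta$.
- *Scatter.* With $V=T(Y)$, put $\tau=(V_{12}/\gamma,0,V_{22},\dots,V_{s-1,2})$. Then $T(gY)_{12}=\gamma\,\tau\cdot\bar\theta$ and $V_{22}=T(gY)_{22}\ge1/\Gamma$.
- *Regression.* Put $\tau=(T(Y)_1/\gamma,1,0,\dots,0)$. Then $T(gY)_1=\gamma\,\tau\cdot\bar\theta$.

In every case, $\|\tau\|_\infty\ge1/\Gamma$ and $|\tau\cdot\bar\theta|\le\Gamma/\gamma$.

**Step 4: rounding.** Compute $\tau$ to within $1/\gamma$ in each entry, and normalize to a rational vector $\tau'$ with $\|\tau'\|_\infty=1$. Then
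$$|\tau'\cdot\bar\theta|\le2\Gamma(\Gamma+s)/\gamma\le1/(4Q_0).$$
As in Frank and Tardos [10], we round by simultaneous Diophantine approximation. The algorithm of [14, Proposition 1.39] finds, in polynomial time, an integer $Q$ and a vector $v\in\mathbb Z^s$ with
$$1\le Q\le2^{s(s+1)/4}(4s)^s\le Q_0,\qquad\|Q\tau'-v\|_\infty\le1/(4s).$$
Thus $|v\cdot\bar\theta|\le\frac14+\frac14$, and so the integer $v\cdot\bar\theta$ is 0. Also $v\ne0$, since $\|Q\tau'\|_\infty\ge1$.

Applied to the pivot coordinates, $v$ is the required equation. Its entries have $O(\kappa^2)$ bits regardless of earlier rounds, so bit lengths stay polynomial. There are at most $\kappa$ rounds, and their total failure probability is $o(1)$. ∎

## 4. A rational code with many short Boolean words

The *support* of a subspace is the union of the supports of its vectors. The next lemma plays the role of the coding gadget in [4]. Its length is linear in the logarithm of its number of short Boolean words, which is what Theorem 1(c) needs. Choosing a dense coset at random follows [8].

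**Lemma 5.** *There are an integer constant $q$ and a randomized polynomial-time algorithm with the following property. For large even $w$ and $d=qw$, it outputs an integer matrix $A$ with $d$ columns, one row of which is all ones. Let $y^0\in\{0,1\}^d$ be an independent uniformly random vector of weight $w$. With probability at least $1/2$:*

1. *every two-dimensional subspace of $L=\ker A+\mathbb Qy^0$ has support larger than $3w/2$;*
2. *the set $Z=\{y\in\{0,1\}^d:Ay=Ay^0\}$ has at least $2^w$ elements.*

*Proof.* Let $M$ be a sufficiently large constant power of 2, and put
$$q=M^{15},\qquad\Delta=60\log M,\qquad D=8q\Delta^2.$$
The matrix $A$ consists of the all-ones row and two blocks, with all random choices independent.

- $A'$ has $w$ rows. Each column is a sum of $\Delta$ uniformly random standard basis vectors.
- $A''$ has $14w$ rows. Each row is a sum of $2D$ terms. Each term is a uniformly random standard basis vector times a uniform coefficient from $[M]$.

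**Step 1: $\ker A'$ has no very sparse vector.** Fix a set of $a\le w/(8\Delta)$ columns. They throw $\Delta a$ balls into $w$ rows. If the set is the support of a kernel vector, no row receives exactly one ball. So at least half of the balls land in an already occupied row, which has probability at most $2^{\Delta a}(\Delta a/w)^{\Delta a/2}$.

Since $4\Delta a/w\le1/2$ and $2^{\Delta/2}=q^2$,
$$\binom da\Big(\frac{4\Delta a}{w}\Big)^{\Delta a/2}\le\Big(\frac{eqw}{a}\cdot\frac{4\Delta a}{w}\cdot\frac2{q^2}\Big)^a=\Big(\frac{8e\Delta}q\Big)^a.$$
The sum over $a\ge1$ is below $0.01$. In Step 2 we fix $y^0$ and an $A'$ whose nonzero kernel vectors all have support larger than $w/(8\Delta)$.

**Step 2: property 1.** Let $j\in\{1,2\}$, and fix a $j$-dimensional $U\subseteq\ker A'$. Consider one row of $A''$.

Except with probability $e^{-\Delta}$, its first $D$ terms use a coordinate $i$ in the support of $U$. If $j=2$, then except with probability $e^{-\Delta}$ its other $D$ terms meet the support of a nonzero vector of $U$ that vanishes at $i$. We then have $j$ terms whose coordinate functionals are independent on $U$. Given all other choices, at most one value of their $j$ coefficients makes the row vanish on $U$. So the row vanishes on $U$ with probability at most
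$$M^{-j}+2e^{-\Delta}\le2M^{-j}.$$

There are at most $(2eq)^{(j-1/2)w}$ sets $S\supseteq\operatorname{supp}y^0$ of size $(j+\frac12)w$. Apply Lemma 3 to the vectors of $\ker A'$ supported in $S$. The probability that some such $S$ supports a $j$-dimensional subspace of $\ker A$ is at most
$$(2eq)^{(j-1/2)w}\,2^{14w}\,(2M^{-j})^{(27/2-j)w}\le\Big(4^{14}(2e)^{3/2}M^{15(j-1/2)-j(27/2-j)}\Big)^w.$$
The exponent of $M$ is $-5$ for $j=1$ and $-1/2$ for $j=2$. So, except with probability $0.01$:

> (∗) For $j=1,2$, the support of every $j$-dimensional subspace of $\ker A$ has more than $(j-\frac12)w$ elements outside $\operatorname{supp}y^0$.

Suppose now that $U\subseteq L$ is two-dimensional with support of size at most $3w/2$. If $y^0\in U$, then $U\cap\ker A$ contradicts (∗) for $j=1$. If $y^0\notin U$, projection along $y^0$ onto $\ker A$ is injective on $U$, and its image contradicts (∗) for $j=2$.

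**Step 3: property 2.** The entries of $A'y^0$ sum to $\Delta w$. The entries of $A''y^0$ have expected sum at most $14w\cdot2DM/q=224\Delta^2Mw$. With probability at least $0.9$, their sum is therefore at most $2240\Delta^2Mw$.

All these entries are nonnegative integers. The number of values of $Ay^0$ obeying these bounds is at most
$$\big(e(\Delta+1)\big)^w(161e\Delta^2M)^{14w}\le(q/4)^w$$
for large $M$. For fixed $A$, at most $(q/2)^w$ vectors of weight $w$ have such a value and lie in a class of size below $2^w$. Since $\binom dw\ge q^w$, property 2 fails with probability at most $0.1+2^{-w}$. ∎

## 5. From 3SAT to hidden vectors

### A polynomial system with one Boolean zero

Take a 3CNF formula on $N$ variables, with $N$ large, and an integer $1\le\ell\le\log N$. Put
$$m=\lceil N/\ell\rceil,\qquad w=6m\lceil\log N\rceil,\qquad d=qw,\qquad h=3\cdot2^\ell,\qquad H=4md2^\ell.$$
We read an assignment from the binary digits of a vector in $\{0,\dots,2^\ell-1\}^m$.

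Draw $A$ and $y^0$ as in Lemma 5. Independently and uniformly, draw $R\in[H]^{m\times d}$, $\omega\in[2d]^d$ and $\omega_0\in[2d^2]$. For variables $y=(y_1,\dots,y_d)$, write $u=R(y-y^0)$. Let $F$ consist of:

1. the entries of $A(y-y^0)$;
2. the polynomials $\prod_{a=0}^{2^\ell-1}(u_i-a)$ for $i\le m$;
3. for each clause, the product of its literal polynomials;
4. the polynomial $\omega\cdot y-\omega_0$.

Here the polynomial of a literal is the interpolating polynomial of degree less than $2^\ell$, in the relevant $u_i$, that equals 0 when the literal is true and 1 when it is false. Every member of $F$ has degree at most $h$. Every Boolean zero of $F$ has weight $w$ and yields a satisfying assignment.

**Lemma 6.** *If the formula is satisfiable, then with probability at least $1/(32d^3)$ property 1 of Lemma 5 holds and $F$ has exactly one Boolean zero.*

*Proof.* Both properties in Lemma 5 depend only on $(A,Ay^0)$. Condition on a value of this pair for which they hold. Then $(R,y^0)$ is uniform on $[H]^{m\times d}\times Z$.

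Call $(R,y^0)$ *good* if all entries of $R$ are at most $H-2^\ell$ and $Ry=Ry^0$ for some $y\in Z\setminus\{y^0\}$. The first condition fails with probability at most $1/4$. For large $N$ we have $wH\le N^5$, so $Ry$ takes at most
$$(wH)^m\le2^{w-1}\le|Z|/2$$
values on $Z$. Hence the second condition fails with probability at most $1/2$, and at least a quarter of all pairs are good.

Let $u^*$ encode a satisfying assignment. For each good pair, choose $y$ as above and an index $j$ with $y_j=1$ and $y^0_j=0$. Such an index exists because the two weights are equal. Adding $u^*$ to column $j$ of $R$ gives $R'\in[H]^{m\times d}$ with $R'(y-y^0)=u^*$.

The map $(R,y^0)\mapsto(R',y^0)$ is at most $d$-to-one. So the polynomials in items 1–3 have a common Boolean zero with probability at least $1/(4d)$.

The isolation lemma [16] states that a nonempty family of subsets of $[d]$ has a unique member of minimum $\omega$-weight with probability at least $1/2$. That minimum equals $\omega_0$ with probability $1/(2d^2)$. Multiplying these bounds by the $1/2$ from Lemma 5 proves the claim. ∎

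Assume from now on that this event holds, and let $y^*$ be the unique Boolean zero.

### Amplification

Let $P_B$ be the space of multilinear rational polynomials in $y$ of degree at most $B$. Products are reduced using $y_i^2=y_i$. For $B\ge h$ define
$$W_B=\{\Lambda\in P_B^*:\ \Lambda(f\psi)=0\text{ for all }f\in F\text{ and }\psi\in P_{B-\deg f}\}.$$
Evaluation at $y^*$, denoted $\Lambda^*$, belongs to $W_B$. Call $\Lambda\in W_B$ *spurious* if it is not a multiple of $\Lambda^*$. For $B>h$, the *slice* $\Lambda_i(\psi)=\Lambda(y_i\psi)$ belongs to $W_{B-1}$.

The next lemma is a rational moment version of the rank-versus-weight argument of [1, 4]. Kudria and Luo [13] iterate that argument over slices to obtain uniqueness gaps.

**Lemma 7.** *If $B>h$ and $\Lambda\in W_B$ is spurious, then more than $3w/2$ of its slices are spurious.*

*Proof.* Let $I=\{\psi\in P_{B-1}:\psi(y^*)=0\}$, and put $\pi(\psi)=(\Lambda(y_i\psi))_{i\le d}$. The linear constraints give $A\pi(\psi)=\Lambda(\psi)Ay^0$. Hence
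$$\pi(\psi)\in L,\qquad\sum_i\pi_i(\psi)=w\Lambda(\psi).\tag{1}$$
The slice $\Lambda_i$ is spurious exactly when it does not vanish on $I$, that is, when $i$ lies in the support of $\pi(I)$. By property 1 of Lemma 5, it suffices to prove $\dim\pi(I)\ge2$.

Let $z_i$ be whichever of $y_i$ and $1-y_i$ vanishes at $y^*$. The products $z_S=\prod_{i\in S}z_i$ with $|S|\le B$ form a basis of $P_B$. As $\Lambda$ is spurious, there is a nonempty $S$ with $\Lambda(z_S)\ne0$. Choose one of minimum size.

*Case $|S|\ge2$.* For $i\in S$, the polynomial $\psi_i=z_{S\setminus\{i\}}$ lies in $I$, and $\Lambda(\psi_i)=0$ by minimality. Therefore
$$\pi_i(\psi_i)=\pm\Lambda(z_S)\ne0.$$
For $j\in S\setminus\{i\}$ we have $z_j\psi_i=\psi_i$, so $\pi_j(\psi_i)=0$. Thus the vectors $\pi(\psi_i)$, $i\in S$, are independent.

*Case $S=\{j\}$.* Scale so that $\Lambda(z_j)=1$, and put $v=\pi(z_j)$. By (1), its entries sum to $w$, so $v\ne0$. Suppose $v$ spans $\pi(I)$. Comparing sums in (1) gives
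$$\Lambda(y_i\psi)=v_i\Lambda(\psi)\qquad(\psi\in I,\ i\le d).$$
By induction on degree, $\Lambda(z_jf)=f(v)$ for every ordinary polynomial $f$ of degree at most $B-1$.

Taking $f=y_i^2-y_i$ shows that $v$ is Boolean. Taking $f\in F$ shows that $v$ is a zero of $F$. Taking $f=z_j$ gives $z_j(v)=1$, so $v\ne y^*$. This contradicts uniqueness. ∎

**Lemma 8.** *Let $0<\alpha,\beta\le1/2$, and let $t$ be an integer with $\alpha(3/2)^t\ge2\ln(2/\beta)$. Then $W_{h+t}$ has a sampler that makes it an $(\alpha,\beta)$-instance of length $\kappa=\sum_{i\le h+t}\binom di$. Construction and sampling take time $\mathrm{poly}(N,\kappa,q^t,\log(1/\beta))$. The hidden vector reveals a satisfying assignment.*

*Proof.* Use the values of $\Lambda$ on monomials as coordinates, starting with the constant monomial. Then $\Lambda^*$ is Boolean, has first coordinate 1, and lists $y^*$ among its coordinates.

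Let $\mu=y_{i_1}\cdots y_{i_t}$, with independent uniform indices. Since $y^*$ has weight $d/q$,
$$\Pr[\mu(y^*)\ne0]=q^{-t}.$$
If $\Lambda$ is spurious, $t$ applications of Lemma 7 show that $\psi\mapsto\Lambda(\mu\psi)$ is nonzero on $P_h$ with probability at least $(3/(2q))^t$.

Put $r=\lfloor\alpha q^t\rfloor\ge\alpha q^t/2$. Draw $r$ independent such monomials $\mu_a$. Draw $r$ polynomials $\psi_a\in P_h$ with independent coefficients uniform in $[\lceil2/\beta\rceil]$. Output the form
$$\varphi(\Lambda)=\sum_{a=1}^r\Lambda(\mu_a\psi_a).$$
Then $\Pr[\varphi(\Lambda^*)\ne0]\le rq^{-t}\le\alpha$.

For spurious $\Lambda$, all $r$ functionals $\Lambda(\mu_a\,\cdot)$ vanish on $P_h$ with probability at most $\exp(-\alpha(3/2)^t/2)\le\beta/2$. Otherwise $\varphi(\Lambda)$ is a nonzero linear function of the random coefficients, and it vanishes with probability at most $\beta/2$. ∎

## 6. Proof of Theorem 1

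Choose $\ell$, $t$ and $k\ge2\kappa$ so that $\varepsilon(k)\ge k^{-1/2}$ and
$$\varepsilon(k)\,(3/2)^t\ \ge\ 24\ln\big(512\,n(k)^2/k^2\big).\tag{2}$$
This is the hypothesis of Lemma 8 for the values of $\alpha$ and $\beta$ in Proposition 4.

On a satisfiable formula, Lemmas 6 and 8 and Proposition 4 produce a satisfying assignment with probability $\Omega(d^{-3})$. Repeat $O(d^3)$ times, abort any run that exceeds its time bound, and accept only after checking an assignment. This decides 3SAT with one-sided error in time
$$\mathrm{poly}(N,k,q^t).\tag{3}$$
The polynomial depends only on the running time of $T$, on $n(\cdot)$ and on $p$.

**(a)** Take $\ell=1$, so that $h=6$ and $d=O(N\log N)$. Take $k=2(d+1)^{6+t}$. If $n=O(k)$, the right side of (2) is bounded. A constant $t$ then suffices, and (3) is polynomial. For general polynomial $n$, the right side is $O(\log k)=O(t\log N)$. So $t=O(\log\log N)$ suffices, and (3) is $N^{O(\log\log N)}$.

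**(b)** Use the same $\ell$ and $k$, with $t=\lceil(\log N)^b\rceil$ for a constant $b>a/(1-a)$. Then $(\log k)^a=O((t\log N)^a)=o(t)$. So (2) holds for large $N$, and (3) is quasipolynomial.

**(c)** Take $\ell=\lfloor\frac12\log N\rfloor$, so that $d=\Theta(N)$ and $h=O(\sqrt N)$. Let $t=\lfloor\eta N\rfloor$ for a small constant $\eta>0$. The bound $\kappa\le(ed/(h+t))^{h+t}$ gives $\kappa\le2^{\zeta N}$ for large $N$, where
$$\eta\le\zeta=O(\eta\log(1/\eta)).$$
Take $k=2^{\lceil\zeta N\rceil+1}$. Fix $\eta$ so small that (3) is $O(2^{\lambda N})$, where $\lambda$ is the constant in rETH. Put $c=\eta/(4\zeta)\le1/4$.

Suppose $T$ withstands $k^{-c}$ with bias polynomial $p$. The left side of (2) is then $\Omega\big(2^{(\log(3/2)-1/4)\eta N}\big)$, which grows exponentially, while the right side is $O(N)$. So (2) holds for large $N$, contradicting rETH. ∎

## 7. Scope and remaining questions

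The proof uses only outliers in a single coordinate and shears along that coordinate. For regression, hardness therefore holds even when the design is uncontaminated and only responses are corrupted. For location, the shears are essential: the coordinatewise median is efficient, translation and scale equivariant, and withstands almost $1/2$.

Like the classical finite-sample breakdown theorems, Theorem 1 quantifies over all clean samples in general position. It does not conflict with efficient robust estimation under distributional assumptions such as normality [6].

Two quantitative questions remain. First, I have not determined the best exponent $c$. The value $1$, which is attained by Proposition 2 and matches the breakdown value of Tyler's M-functional [7], may be optimal. Second, for superlinear sample sizes, part (a) uses an assumption slightly stronger than NP ≠ RP. See [9] for background on the Exponential Time Hypothesis used in part (c).
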